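\documentclass[11pt]{amsart}
\usepackage{amssymb,palatino}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\mathcal{P}}

\begin{document}

\title[The singular Arnold conjecture]{A short proof of the Arnold conjecture for singular symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Arnold conjecture for $b^{2m}$-symplectic manifolds, a theorem of Brugu\'es, Miranda and Oms. Adding a small constant to the denominators of Hamilton's equation turns the singular system into a smooth one, and non-degenerate orbits survive the change. The argument uses none of the geometry of the critical set, and it applies to Hamiltonians that are not admissible. We also recover the sharper bound for $b^m$-symplectic surfaces, without any desingularization.
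\end{abstract}

\maketitle

\section{Introduction}

A $b^m$-symplectic form is a symplectic form with a pole of order $m$ along a hypersurface $Z$, the critical set \cite{GMP,Scott}. On a closed symplectic manifold, the Arnold conjecture bounds the number of $1$-periodic orbits of a non-degenerate Hamiltonian from below by the sum of the Betti numbers. Brugu\'es, Miranda and Oms \cite{BMO} extended this bound to poles of even order (see also \cite{Bru}). They work with \emph{admissible} Hamiltonians, which near $Z$ are linear along a normal symplectic vector field, are invariant under the Reeb field of $Z$, and have no $1$-periodic orbits.

The purpose of this article is to give a simpler proof of their theorem. We obtain it in the following form, in which the first two requirements of admissibility are dropped. The terminology is recalled in Section \ref{sec:prel}.

\begin{thm}[Arnold conjecture for $b^{2m}$-symplectic manifolds]\label{thmA}
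Let $H$ be a $b^{2m}$-Hamiltonian on a closed $b^{2m}$-symplectic manifold $(M,Z,\omega)$, with $(M,Z)$ acyclic or $H$ unimodular. If the $1$-periodic orbits of $H$ are non-degenerate and none of them lies in $Z$, then
\[
\#\Per(H)\geq \sum_i \dim H_i(M;\Z_2).
\]
\end{thm}

For admissible $H$ this is \cite[Corollary 5.1]{BMO}. The proof given there exhibits $X_H$ itself as a smooth Hamiltonian vector field. It starts from a normal form near $Z$ and from the desingularization theorem of Guillemin, Miranda and Weitsman \cite{GMW}. It then computes $X_H$ in terms of the cosymplectic structure of $Z$ and checks that desingularizing leaves it unchanged. Finally, it patches local Hamiltonians together, by one construction in the unimodular case and by an induction over a tree in the acyclic case.

Our observation is that a count of non-degenerate orbits does not require the vector field to be preserved. A $\mathcal{C}^1$-approximation is enough, and one can be written down globally. If $Z$ is cut out by a single function $f$, it consists in the substitution
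\[
\frac{df}{f^{2m}}\ \longmapsto\ \frac{df}{f^{2m}+\delta}
\]
in both $\omega$ and $dH$. In a frame containing $(f^{2m}+\delta)\partial_f$, Hamilton's equation becomes a linear system that is smooth and invertible up to $\delta=0$. We therefore never compute $X_H$, and we need no normal form theorem, Reeb field, desingularization theorem or patching.

The idea of approximating a $b^{2m}$-symplectic structure by symplectic ones comes from \cite{GMW}, where convergence of the dual bivector fields is proved for a different family. The idea of treating the Hamiltonian along with the form, and then applying the smooth Arnold conjecture, comes from \cite{BMO}. As in that paper, the smooth conjecture is quoted. It is the case $Z=\emptyset$ of Theorem \ref{thmA}, and it cannot be avoided even when $Z\neq\emptyset$ (Remark \ref{rem:necessary}). It is the only result from symplectic topology that we use.

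The second bound of \cite{BMO} concerns surfaces, and poles of any order.

\begin{thm}[{\cite[Theorem 5.4]{BMO}}]\label{thmB}
Let $H$ be an admissible Hamiltonian with non-degenerate $1$-periodic orbits on a closed orientable $b^m$-symplectic surface $(\Sigma,Z,\omega)$. Then
\[
\#\Per(H)\geq \sum_v\big(2g_v+|\deg(v)-2|\big),
\]
where $v$ runs over the components of $\Sigma\setminus Z$, and $g_v$ and $\deg(v)$ are the genus and the number of ends of $v$.
\end{thm}

In \cite{BMO} every end is capped with a singular disk, the result is desingularized by a procedure special to surfaces, and the Euler characteristic of the Floer complex is computed (a step credited there to Mazzucchelli). For $\deg(v)\geq2$ we replace all of this by the Lefschetz formula on $v$; a related count for zeros of $b$-vector fields appears in \cite{MN}. For $\deg(v)=1$ we keep the idea of capping, with an ordinary disk. The minimum principle and the Floer complex of \cite[Section 6]{BMO} play no part in either bound, and we do not revisit them.

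\subsection*{Organization of the paper}
Section \ref{sec:prel} contains the definitions and the two theorems that we quote. The deformation is constructed in Section \ref{sec:def}, and Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:arnold}. Section \ref{sec:final} comments on the hypotheses.

\section{Preliminaries}\label{sec:prel}

Manifolds are connected unless they are hypersurfaces, and time is $t\in S^1=\R/\Z$. We identify $1$-periodic orbits with fixed points of the time-one map $\varphi$. A fixed point $q$ is \emph{non-degenerate} if $1$ is not an eigenvalue of $d_q\varphi$.

\subsection{Two fixed point theorems}

\begin{theorem}[Smooth Arnold conjecture, \cite{AB}; see also \cite{BX,Rez}]\label{thm:smooth}
On a closed symplectic manifold $M$, a smooth Hamiltonian whose $1$-periodic orbits are all non-degenerate has at least $\sum_i\dim H_i(M;\Z_2)$ of them.
\end{theorem}

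\begin{theorem}[Lefschetz--Hopf, {\cite[Chapter VII]{Dold}}]\label{thm:lefschetz}
Let $W$ be a compact manifold with boundary and let $\varphi:W\to W$ be a smooth map homotopic to the identity. If all fixed points of $\varphi$ are interior and non-degenerate, then their indices, each equal to $\pm1$, add up to $\chi(W)$.
\end{theorem}

\subsection{Hamiltonians on $b^m$-symplectic manifolds}

Let $M^{2n}$ be a closed manifold and $Z$ a closed hypersurface, given as the regular zero set of a function $z$ defined near $Z$. Choose a collar $(-\varepsilon,\varepsilon)\times Z$ with first coordinate $z$, and local coordinates $y_2,\dots,y_{2n}$ on $Z$. The bundle ${}^{b^m}TM$ is equal to $TM$ away from $Z$ and has the local frame
\[
z^m\partial_z,\ \partial_{y_2},\ \dots,\ \partial_{y_{2n}}
\]
along $Z$. A \emph{$b^m$-symplectic form} $\omega$ is a non-degenerate section of $\Lambda^2({}^{b^m}TM)^*$ that is closed on $M\setminus Z$.

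Let $Y$ be a union of components of $Z$. A \emph{global defining function} for $Y$ is a smooth function $f:M\to\R$ with regular zero set $Y$ that can serve as $z$ near $Y$, that is, gives the same bundle there.

A \emph{$b^m$-Hamiltonian} is a smooth function $H$ on $S^1\times(M\setminus Z)$ that is, near each component of $Z$, the sum of a smooth function and a \emph{polar part} $P_t(z)$, where
\[
P_t(x)=c_0(t)\log|x|+\sum_{l=1}^{m-1}c_l(t)\,x^{-l}.
\]
Note that $x^mP_t'(x)$ is a polynomial in $x$. The equation $\iota_{X_H}\omega=-dH_t$ thus defines a section of ${}^{b^m}TM$, which we regard as a smooth vector field $X_H$ on $M$ tangent to $Z$. We write $\Per(H)$ for the set of its $1$-periodic orbits in $M\setminus Z$.

\begin{definition}[\cite{BMO}]
The \emph{graph} of $(M,Z)$ has the components of $M\setminus Z$ as vertices. Each component of $Z$ is an edge, joining the vertices on its two sides. The pair is \emph{acyclic} if this graph is a tree. A $b^{2m}$-Hamiltonian is \emph{unimodular} if $H_t-k(t)f^{1-2m}$ extends smoothly over $Z$, for some smooth function $k(t)$ and some global defining function $f$ for $Z$.\footnote{Nothing is gained by allowing any $f$ with regular zero set $Z$. If $k\not\equiv0$, then $df/f^{2m}$ is a section of $({}^{b^{2m}}TM)^*$ because $dH_t$ is, so $f$ gives the same bundle. If $k\equiv0$, one may replace $f$ by $\pm z$ near each component of $Z$.}
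\end{definition}

We need only two properties of admissible Hamiltonians \cite[Definition 3.18]{BMO}, both of which are part of the definition. First, they have no $1$-periodic orbit in a neighbourhood of $Z$. Second, on a surface, where the Reeb field runs along the circles $\{z=\mathrm{const}\}$, Reeb invariance says that $H_t$ depends only on $z$ near $Z$.

\section{Deforming the singular system}\label{sec:def}

In this section $(M,Z,\omega)$ is a closed $b^{2m}$-symplectic manifold and $H$ is a $b^{2m}$-Hamiltonian, with $(M,Z)$ acyclic or $H$ unimodular. We first write the poles of $\omega$ and $dH$ globally. For $\omega$ this is Scott's Laurent expansion \cite{Scott} with a cutoff, and we include the proof.

\begin{lemma}\label{lem:poles}
There is a partition $Z=Y_1\sqcup\dots\sqcup Y_r$ into unions of components, with global defining functions $f_1,\dots,f_r$, such that
\begin{equation}\label{eq:poles}
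\omega=\beta+\sum_j\frac{df_j\wedge a_j}{f_j^{2m}},
\qquad
dH_t=dh_t+\sum_j\frac{p_{j,t}(f_j)\,df_j}{f_j^{2m}}.
\end{equation}
Here $h_t$, $a_j$ and $\beta$ are smooth on all of $M$, the $2$-forms $\beta$ and $df_j\wedge a_j$ are closed, and the $p_{j,t}$ are polynomials depending smoothly on $t$.
\end{lemma}

\begin{proof}
If $H$ is unimodular, take $Y_1=Z$, $f_1=f$ and $P_{1,t}(x)=k(t)x^{1-2m}$. If $(M,Z)$ is acyclic, let the $Y_j$ be the components of $Z$ and the $P_{j,t}$ the polar parts of $H$ along them. Each $Y_j$ then separates $M$, so the germ of $z$ along $Y_j$ extends to a global defining function $f_j$. In both cases $h_t=H_t-\sum_jP_{j,t}(f_j)$ is smooth on $M$. This gives the second formula, with $p_{j,t}(x)=x^{2m}P_{j,t}'(x)$.

On a thin collar of $Y_j$ with first coordinate $z=f_j$, write $\omega=z^{-2m}dz\wedge A_z+B_z$, where $A_z$ and $B_z$ are smooth families of forms on $Y_j$. From $d\omega=0$ we get $d_{Y_j}A_z=z^{2m}\partial_zB_z$. Hence the Taylor coefficients $\alpha_0,\dots,\alpha_{2m-1}$ of $A_z$ at $z=0$ are closed $1$-forms. Put
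\[
a_j=\chi(z)\sum_{l<2m}z^l\alpha_l,
\]
where $\chi$ is a cutoff supported in the collar and equal to $1$ near $0$. Then $df_j\wedge a_j=\sum_l\big(\chi(z)z^l\,dz\big)\wedge\alpha_l$ is closed, and so is its product with any function of $f_j$. The form $\beta$ defined by \eqref{eq:poles} is therefore closed. It is smooth because $A_z-a_j$ vanishes to order $2m$ along $Y_j$.
\end{proof}

For $\delta>0$ we now set
\begin{equation}\label{eq:def}
\omega_\delta=\beta+\sum_j\frac{df_j\wedge a_j}{f_j^{2m}+\delta},
\qquad
H^\delta_t=h_t+\sum_j\int_0^{f_j}\frac{p_{j,t}(x)}{x^{2m}+\delta}\,dx.
\end{equation}
Since the exponent is even, $\omega_\delta$ is a smooth closed $2$-form and $H^\delta_t$ is a smooth function on $M$. The pair $(\omega_\delta,dH^\delta_t)$ is obtained from \eqref{eq:poles} by adding $\delta$ to each denominator.

\begin{proposition}\label{prop:family}
There is $\delta_0>0$ such that $\omega_\delta$ is symplectic for $0<\delta<\delta_0$. The Hamiltonian vector fields $X^\delta$ of $(\omega_\delta,H^\delta)$, together with $X^0=X_H$, depend smoothly on $\delta\in[0,\delta_0)$ as time-dependent vector fields on $M$.
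\end{proposition}

\begin{proof}
By compactness it suffices to work near a point $q\in M$. If $q\notin Z$, no denominator vanishes at $q$ when $\delta=0$, and the claim is immediate. If $q\in Y_j$, use collar coordinates with $z=f_j$ and set
\[
e_1=(z^{2m}+\delta)\,\partial_z,\qquad e_i=\partial_{y_i}\quad(2\le i\le 2n).
\]
This is a frame of $TM$ for $\delta>0$, and a frame of ${}^{b^{2m}}TM$ for $\delta=0$.

The only ingredient of $\omega_\delta$ and $dH_t^\delta$ that is not smooth near $q$ up to $\delta=0$ is the form $dz/(z^{2m}+\delta)$. Its values on $e_1,e_2,\dots,e_{2n}$ are the constants $1,0,\dots,0$. So the functions
\[
\Omega_{il}=\omega_\delta(e_i,e_l),\qquad w_l=dH^\delta_t(e_l)
\]
are smooth up to $\delta=0$, where they become the coefficients of $\omega$ and $dH_t$ in a frame of ${}^{b^{2m}}TM$. As $\omega$ is non-degenerate on that bundle, the matrix $\Omega$ is invertible near $q$ for all small $\delta\geq0$. Thus $\omega_\delta$ is non-degenerate there. Moreover $X^\delta=\sum_i\xi_ie_i$, where $\xi$ solves $\sum_i\xi_i\Omega_{il}=-w_l$, and this is smooth up to $\delta=0$.
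\end{proof}

\section{The Arnold conjecture through deformation}\label{sec:arnold}

\subsection{The bound for $b^{2m}$-symplectic manifolds}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:family}, the time-one maps $\varphi_\delta:M\to M$ of $X^\delta$ depend smoothly on $\delta\in[0,\delta_0)$. The fixed points of $\varphi_0$ are the elements of $\Per(H)$. They are non-degenerate, hence finite in number. By the implicit function theorem, each has a neighbourhood in which $\varphi_\delta$, for small $\delta$, has exactly one fixed point, again non-degenerate. On the compact complement of these neighbourhoods $\varphi_0$ has no fixed point, so neither does $\varphi_\delta$ for small $\delta$.

For small $\delta>0$, the smooth Hamiltonian $H^\delta$ on the closed symplectic manifold $(M,\omega_\delta)$ therefore has exactly $\#\Per(H)$ orbits of period $1$, all non-degenerate. Theorem \ref{thm:smooth} gives the bound.
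\end{proof}

\subsection{The bound for $b^m$-symplectic surfaces}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $\varepsilon$ so small that on $\{|z|<2\varepsilon\}$ the function $H_t$ depends only on $z$ and there are no $1$-periodic orbits. In this region $X_H$ is tangent to the circles $\{z=\mathrm{const}\}$. Fix a component $v$ of $\Sigma\setminus Z$ and let $W=v\setminus\{|z|<\varepsilon\}$. This is a compact surface of genus $g=g_v$ with $d=\deg(v)$ boundary circles, and it is invariant under the flow. Let $N$ be the number of fixed points of the time-one map in $W$. They are all interior, and we claim that $N\geq 2g+|d-2|$.

If $d\geq2$, Theorem \ref{thm:lefschetz} gives $N\geq|\chi(W)|=2g+d-2$. If $d=0$, then $Z$ is empty and Theorem \ref{thm:smooth} gives $N\geq2g+2$.

Let $d=1$. We may assume that $z=\varepsilon$ on $\partial W$. Near this circle write $\omega=dz\wedge\nu_z$, where the $\nu_z$ are nowhere vanishing $1$-forms on the circle, and let $T(z)=\oint\nu_z>0$. Define action-angle coordinates by
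\[
s=1+\int_\varepsilon^zT(x)\,dx,\qquad \theta=\frac1{T(z)}\int_{y_0}^y\nu_z\in\R/\Z .
\]
Then $\omega=ds\wedge d\theta$ and $H_t=G_t(s)$ for $s$ near $1$. The time-one map adds $\rho(s)=\int_0^1G_t'(s)\,dt$ to $\theta$, so $\rho(s)\notin\Z$.

Close up $W$ with the standard disk $\{s\leq1\}$, in which $s=\pi r^2$ and $2\pi\theta$ is the polar angle. Extend $G_t$ from $\{s\geq1\}$ over the disk so that its derivative is
\[
\psi(s)\,G_t'(s)+(1-\psi(s))\,G_t'(1),
\]
where the cutoff $\psi:[0,1]\to[0,1]$ equals $1$ near $s=1$ and is supported where $G_t$ was already defined. The circle of level $s$ now turns by $\psi(s)\rho(s)+(1-\psi(s))\rho(1)$. This number lies in the same component of $\R\setminus\Z$ as $\rho(1)$. Near the centre the Hamiltonian is affine in $r^2$, and the time-one map is a non-trivial rotation. So the centre is the only new fixed point, and it is non-degenerate. Theorem \ref{thm:smooth}, applied to the resulting closed surface of genus $g$, gives $N+1\geq2g+2$.

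This proves the claim, and the theorem follows by summing over $v$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:final}

We close with two comments on the ingredients of Theorem \ref{thmA}.

\begin{remark}\label{rem:necessary}
Any proof of Theorem \ref{thmA} must use or reprove Theorem \ref{thm:smooth}, even for admissible $H$ and non-empty $Z$. Let $z$ be the height on $S^2$ and $\theta\in\R/\Z$ the longitude. For the form $z^{-2m}dz\wedge d\theta$, the Hamiltonian $z^{1-2m}/(2-4m)$ generates a half-turn. Take the product with a non-degenerate Hamiltonian $K$ on a closed symplectic manifold $L$. The result is an admissible Hamiltonian on the acyclic manifold $S^2\times L$, with $2\,\#\Per(K)$ orbits. Since the total Betti number also doubles, Theorem \ref{thmA} for $S^2\times L$ is Theorem \ref{thm:smooth} for $L$.
\end{remark}

\begin{remark}
Acyclicity and unimodularity were used only to write $H_t=h_t+\sum_jP_{j,t}(f_j)$ with global defining functions $f_j$. Theorem \ref{thmA} therefore holds for every Hamiltonian of this form, which includes the mixed situation of \cite[Remark 4.13]{BMO}. Some global hypothesis is needed, as \cite[Example 3.22]{BMO} shows. On $(\R/2\pi\Z)^2$ with the form $d\theta_1\wedge d\theta_2/\sin^2\theta_1$, the Hamiltonian $-\cot\theta_1$ generates $\partial_{\theta_2}$, which has no $1$-periodic orbit.
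\end{remark}

For a pole of odd order the denominators in \eqref{eq:def} still vanish, so the deformation only moves the critical set. Our method does not address the following question.

\begin{openquestion}
Which lower bound replaces that of Theorem \ref{thmA} on $b^{2m+1}$-symplectic manifolds of dimension at least four, with no assumption on the critical set?
\end{openquestion}

\end{document}
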